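\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Pro}[Th]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\m}{\operatorname{maxroot}}
\newcommand{\be}{\mathrm{Be}}
\newcommand{\ovl}{\overline}

\title{\textbf{Short Proofs of the Paving Properties for Real Stable Polynomials and Strongly Rayleigh Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
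\maketitle

\begin{abstract}
Alishahi and Barzegar extended the paving form of the Kadison--Singer theorem, with the bound of Leake and Ravichandran, from matrices to multi-affine real stable polynomials. We give a short proof of their theorem with the same hypotheses and the same bound. It is one induction, in which a block of variables is merged into a single variable. Beyond elementary closure properties, it uses only that a logarithmic derivative of a stable polynomial has non-positive imaginary part.

We also give a direct proof of their paving theorem for strongly Rayleigh processes. A partition into $r$ parts with the largest total entropy loses at most $\log_2(1+1/r)$ bits per point in every part, compared with independent points. This proof does not use the paving theorem for polynomials.
\end{abstract}

\section{Introduction}

The Kadison--Singer problem \cite{KS} concerns the uniqueness of extensions of pure states. Anderson \cite{And} showed it to be equivalent to the following question about finite matrices.

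\begin{Pro}
Given $\varepsilon>0$, is there an $r$ such that the index set of any Hermitian matrix $K$ with zero diagonal splits into $r$ parts whose principal submatrices have norm at most $\varepsilon\|K\|$?
\end{Pro}

Marcus, Spielman and Srivastava \cite{MSS} gave a positive answer, using interlacing families and the multivariate barrier method. They showed that a positive semi-definite contraction with diagonal entries at most $\alpha$ can be paved by $r$ principal submatrices of norm at most $(\sqrt{1/r}+\sqrt\alpha)^2$. This bound was improved in \cite{BCMS} for $r=2$, and by Leake and Ravichandran \cite{LRa} for every $r$. Alishahi and Barzegar \cite{AB} then carried the improved bound over to real stable polynomials.

Let $\Hp$ be the open upper half-plane. A real polynomial is \textit{real stable} if it does not vanish when all its variables lie in $\Hp$, and \textit{multi-affine} if it has degree at most one in each variable. We write $[n]=\{1,\dots,n\}$, $z^A=\prod_{k\in A}z_k$, $\partial^A=\prod_{k\in A}\partial_k$ and $\ovl g(x)=g(x,\dots,x)$. Parts of a partition may be empty, and nothing is asserted about empty parts.

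\begin{Th}[Theorem 1.4 of \cite{AB}]\label{Th:Poly}
Let $r\ge2$ be an integer and let $0<\alpha\le(r-1)^2/r^2$. Let $g(z)=\sum_{A\subseteq[n]}a_Az^{A^c}$ be real stable, with $a_\emptyset=1$ and $|a_{\{k\}}|\le\alpha$ for all $k$, and suppose that the roots of $\ovl g$ lie in $[0,1]$. Then $[n]$ has a partition $S_1,\dots,S_r$ with
\begin{align*}
\forall i\in[r] \ : \ \m\big(\,\ovl{\partial^{S_i^c}g}\,\big)\le\bigg(\sqrt{\frac1r-\frac{\alpha}{r-1}}+\sqrt\alpha\bigg)^2 .
\end{align*}
\end{Th}

The theorem of \cite{LRa} is the case $g(z)=\det(\mathrm{Diag}(z)-K)$.

The proof in \cite{AB} has two stages. The first constructs an interlacing family, using a criterion for common interlacers and the Borcea--Br\"and\'en characterization of stability preservers. The second follows barrier functions under the operators $\partial_k^{r-1}$ applied to $g^r$. It quotes its main estimate from \cite{LRa}, and it also uses a theorem on supports of stable polynomials, an inverse eigenvalue theorem and the convexity of hyperbolicity cones.

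Our proof, in Section~\ref{Sec:Poly}, needs none of these results, for three reasons.
\begin{enumerate}
\item Every multivariate polynomial in it is multi-affine. After one coordinate of a point is increased, the sign of a single value then decides whether a whole orthant is free of zeros (Lemma~\ref{Lem:Step}). This replaces both the interlacing family and the hyperbolicity cones.
\item We work in the reciprocal variables $1/z_k$. The operators are then of first order, and the non-negativity of the roots, which takes a separate argument in \cite{LRa,AB}, is automatic.
\item The barrier estimate reduces to comparing the sums of the roots of two univariate polynomials (Lemma~\ref{Lem:Average}).
\end{enumerate}

The underlying strategy is still that of \cite{MSS}: average over the choices while keeping some room in every coordinate direction. The idea of separating the smallest root from the other $r-1$, the starting estimate and the final optimization come from \cite{LRa}. Barrier bounds are expressed through shifted points by Br\"and\'en \cite{Bra} and by Leake and Ryder \cite{LRy}, and Tao \cite{Tao} gave an elementary treatment of the barrier inequalities of \cite{MSS}. For matrices, formulations in which one index is chosen from each block appear in \cite{XXZ,Bow}. Among other related results, the extension of \cite{MSS} to hyperbolic polynomials in \cite{Bra} has a weaker bound when $r>2$. The recent algorithmic proofs \cite{EJ,Kat,JSS} concern matrices, and we do not know how to obtain Theorem~\ref{Th:Poly} from them.

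The second paving theorem of \cite{AB} is probabilistic. A random subset $\X$ of a finite set $S$ is \textit{strongly Rayleigh} \cite{BBL} if $f_\X(z)=\sum_A\prb(\X=A)z^A$ is real stable. Let $H$ denote entropy, let $h(p)$ be the entropy of a Bernoulli variable with mean $p$, and put $p_j=\prb(j\in\X)$. Logarithms are in base 2.

\begin{Th}[Theorem 1.5 of \cite{AB}]\label{Th:SR}
For every $\delta>0$ there is an integer $r$ with the following property. If $\X$ is a strongly Rayleigh process on a finite set $S$, then $S$ has a partition $S_1,\dots,S_r$ with
\begin{align*}
\forall i\in[r] \ : \ \frac1{|S_i|}\,\bigg|H(\X\cap S_i)-\sum_{j\in S_i}h(p_j)\bigg|<\delta .
\end{align*}
\end{Th}

In \cite{AB} this is derived from Theorem~\ref{Th:Poly} through kernel polynomials, a majorization theorem for hyperbolic polynomials and an entropy lower bound. We neither use nor reprove those results. In Section~\ref{Sec:SR} we derive Theorem~\ref{Th:SR} from negative association, and show that any $r>1/(2^\delta-1)$ works.

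\section{Preliminaries}

Variables are indexed by a finite set $V$. We write $e_j$ for the standard basis vectors of $\R^V$, $\1_A=\sum_{j\in A}e_j$ and $\1=\1_V$. Inequalities between vectors are coordinatewise. A multi-affine $F$ satisfies
\begin{align*}
F(w+se_j)=F(w)+s\,\partial_jF(w),
\end{align*}
and we use this without comment.

\subsection{Stable Polynomials}

Differentiating a real stable polynomial, identifying some of its variables, or giving a variable a real value produces a polynomial that is real stable or identically zero \cite[Lemma 2.4]{Wag}. Products and real translates of real stable polynomials are clearly real stable, and in one variable real stable means real rooted. Besides these facts we need two classical lemmas, which we prove.

\begin{lemma}\label{Lem:Pick}
Let $F$ be multi-affine and real stable. If all coordinates of $w$ have non-negative imaginary part and $F(w)\ne0$, then $\im\frac{\partial_jF}{F}(w)\le0$ for every $j$.
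\end{lemma}

\begin{proof}
By continuity we may assume $w\in\Hp^V$. As a function of $w_j$, the polynomial $F$ is either constant or has a single root $\zeta\notin\Hp$. So the quotient is $0$ or $1/(w_j-\zeta)$.
\end{proof}

\begin{lemma}\label{Lem:Fractions}
Let $p,q\in\R[x]$, where $p$ has only real roots $\lambda_1,\dots,\lambda_d$ and $\deg q<d=\deg p$. If $\im(q/p)\le0$ on $\Hp$, then
\begin{align*}
\frac{q(x)}{p(x)}=\sum_{l=1}^d\frac{c_l}{x-\lambda_l}\qquad\text{for some } c_1,\dots,c_d\ge0 .
\end{align*}
\end{lemma}

\begin{proof}
Near a pole $\lambda$ of order $\kappa$ we have $q/p\sim c\,(x-\lambda)^{-\kappa}$ with $c$ real and non-zero. Approaching $\lambda$ from the direction $e^{\mathrm i\theta}$ gives $c\sin\kappa\theta\ge0$ for all $\theta\in(0,\pi)$. Hence $\kappa=1$ and $c>0$. Now expand $q/p$ in partial fractions.
\end{proof}

\subsection{Points Below the Roots}

\begin{Def}
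A point $u\in\R^V$ is \textit{below the roots} of $F$ if $F(v)>0$ for all $v\le u$. The set of such points is denoted by $\be_F$.
\end{Def}

For $F(w)=\det(I-\sum_jw_j\xi_j\xi_j^*)$, where the $\xi_j$ are vectors, these are the points at which the matrix is positive definite. The next lemma is an analogue of Sylvester's criterion.

\begin{lemma}\label{Lem:Step}
Let $F$ be multi-affine and real stable, and let $s\ge0$.
\begin{enumerate}
\item If $u\in\be_F$ and $F(u+se_j)>0$, then $u+se_j\in\be_F$.
\item If $\0\in\be_F$ and $F(s\1_A)>0$ for all $A\subseteq T$, then $s\1_T\in\be_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi=\partial_jF/F$. For $v\le u$, $k\in V$ and small $\varepsilon>0$, Lemma~\ref{Lem:Pick} gives
\[
0\ge\im\phi(v+\mathrm i\varepsilon e_k)=\varepsilon\,\partial_k\phi(v)+O(\varepsilon^2).
\]
So $\phi$ is non-increasing in each variable on $\{v\le u\}$; this is the Rayleigh inequality. Hence, for $v\le u$,
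\begin{align*}
\frac{F(v+se_j)}{F(v)}=1+s\phi(v)\ge1+s\phi(u)=\frac{F(u+se_j)}{F(u)}>0 .
\end{align*}
This proves part 1. Part 2 follows by adding the elements of $T$ one at a time.
\end{proof}

\section{Paving Property for Real Stable Polynomials}\label{Sec:Poly}

Fix an integer $r\ge2$. Given $\beta,\gamma>0$, define $t>0$ by
\begin{align}\label{Eq:t}
\frac rt=\frac1\beta+\frac{r-1}{\beta+\frac{r-1}{r}\gamma}.
\end{align}
The following selection theorem is proved in Subsection~\ref{Sub:Select}. We apply it with $U=\emptyset$. The set $U$ holds the variables created during the induction.

\begin{Th}\label{Th:Select}
Let $V=U\sqcup B_1\sqcup\dots\sqcup B_m$, where each block $B_i$ has $r$ elements, and let $F$ be a multi-affine real stable polynomial in variables indexed by $V$. Suppose that $\be_F$ contains the point $u=t\1_U+\beta\1_{V\setminus U}$ and the points $u+\gamma e_k$ for all $k\in V\setminus U$. Then there is a set $T$, consisting of one element from each block, such that $t\1_{U\cup T}\in\be_F$.
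\end{Th}

For $g$ as in Theorem~\ref{Th:Poly} and $S\subseteq[n]$, put
\begin{align*}
f(w)=\sum_{A\subseteq[n]}a_Aw^A,\qquad g_S(x)=\ovl{\partial^{S^c}g}(x)=\sum_{A\subseteq S}a_Ax^{|S|-|A|}.
\end{align*}
Thus $f(w)=w_1\cdots w_n\,g(1/w_1,\dots,1/w_n)$. Since $g$ is real, it does not vanish when all its variables lie in the lower half-plane, so $f$ is real stable. Each $g_S$ is monic and real rooted, and
\begin{align}\label{Eq:Restrict}
f(s\1_S)=s^{|S|}g_S(1/s).
\end{align}
The next proposition, proved in Subsection~\ref{Sub:Start}, supplies the hypothesis of Theorem~\ref{Th:Select}.

\begin{Prop}\label{Prop:Start}
If $\beta,\gamma>0$ and $\beta+\alpha\gamma<1$, then $\beta\1+\gamma e_k\in\be_f$ for all $k\in[n]$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{Th:Poly}]
Let $\beta,\gamma>0$ with $\beta+\alpha\gamma<1$. Take $V=[n]\times[r]$, the blocks $B_k=\{k\}\times[r]$, and
\begin{align*}
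F(w)=\prod_{i=1}^rf(w_{1,i},\dots,w_{n,i}).
\end{align*}
By Proposition~\ref{Prop:Start}, Theorem~\ref{Th:Select} applies with $U=\emptyset$. Let $T$ be the set it provides. The sets $S_i=\{k:(k,i)\in T\}$ partition $[n]$. Since $f(\0)=1$, we have $f(s\1_{S_i})=F(s\1_{S_i\times\{i\}})>0$ for $0<s\le t$. By \eqref{Eq:Restrict}, all roots of $g_{S_1},\dots,g_{S_r}$ are less than $1/t$.

It remains to choose the parameters. Let $\rho$ be the minimum of $\max_i\m(g_{S_i})$ over all partitions, so that $\rho<1/t$. By continuity, $\rho\le1/t$ also holds for $0<\beta\le1$ and $\gamma=(1-\beta)/\alpha$. With $\sigma=\frac1r-\frac\alpha{r-1}$, this reads
\begin{align}\label{Eq:rho}
\rho\le\frac1{r\beta}+\frac{\alpha}{1-r\sigma\beta}\qquad(0<\beta\le1).
\end{align}
The hypothesis on $\alpha$ gives $\sigma\ge1/r^2\ge\alpha/(r-1)^2$, and so $r(\sigma+\sqrt{\sigma\alpha})\ge r\sigma+r\alpha/(r-1)=1$. We may therefore take $1/\beta=r(\sigma+\sqrt{\sigma\alpha})$ in \eqref{Eq:rho}, and we get
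\[
\rho\le(\sigma+\sqrt{\sigma\alpha})+(\sqrt{\sigma\alpha}+\alpha)=(\sqrt\sigma+\sqrt\alpha)^2. \qedhere
\]
\end{proof}

\subsection{Merging a Block: Proof of Theorem~\ref{Th:Select}}\label{Sub:Select}

The induction rests on one estimate. It lets us trade the weight $\beta$ on every element of a block for the weight $t$ on one random element.

\begin{lemma}\label{Lem:Average}
Let $F$ be multi-affine and real stable, and let $B\subseteq V$ have $r$ elements. Let $v\in\R^V$ and $v'=v+\eta e_k$, where $\eta\ge0$ and $k\in V$. Suppose that $\be_F$ contains $v'+\beta\1_B$ and the points $v+\beta\1_B+\gamma e_j$ for all $j\in B$. Then
\begin{align*}
\sum_{j\in B}F(v'+te_j)>0 .
\end{align*}
\end{lemma}

\begin{proof}
Both $F(v)$ and $F(v')$ are positive. Consider the monic polynomials of degree $r$
\begin{align*}
p(x)=x^r\,\frac{F(v+x^{-1}\1_B)}{F(v)},\qquad q(x)=x^r\,\frac{F(v'+x^{-1}\1_B)}{F(v')}.
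\end{align*}
The sum of the roots of $q$ is $\tau=-\sum_{j\in B}\partial_jF(v')/F(v')$, and $\sum_{j\in B}F(v'+te_j)=F(v')(r-t\tau)$. So we must show that $\tau<r/t$.

The polynomial $s\mapsto F(v+s\1_B)$ is real rooted, and it is positive for all $s\le\beta$. Hence the roots $\lambda_l$ of $p$ satisfy
\begin{align}\label{Eq:Factor}
F(v+s\1_B)=F(v)\prod_{l=1}^r(1-\lambda_ls),\qquad \frac1\beta>\lambda_1\ge\dots\ge\lambda_r\ge0 .
\end{align}

We first bound $\tau$ in terms of these roots. We have
\begin{align*}
\frac{q(x)}{p(x)}=\frac{F(v)}{F(v')}\Big(1+\eta\,\frac{\partial_kF}{F}(v+x^{-1}\1_B)\Big).
\end{align*}
For $x\in\Hp$ we have $\im x^{-1}<0$, so Lemma~\ref{Lem:Pick} and complex conjugation give $\im(q/p)\ge0$. Lemma~\ref{Lem:Fractions}, applied to $(p-q)/p$, yields
\begin{align*}
1-\frac{q(x)}{p(x)}=\sum_{l=1}^r\frac{c_l}{x-\lambda_l},\qquad c_l\ge0 .
\end{align*}
Comparing the coefficients of $1/x$ at infinity gives $\tau=\sum_l\lambda_l+\sum_lc_l$. At $x=1/\beta$ the left side is less than $1$, because $p$ and $q$ are positive there, and every denominator lies in $(0,1/\beta-\lambda_r]$. Hence $\sum_lc_l<1/\beta-\lambda_r$, that is,
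\begin{align}\label{Eq:Trace}
\tau<\frac1\beta+\lambda_1+\dots+\lambda_{r-1}.
\end{align}

Next we bound the mean $\mu$ of $\lambda_1,\dots,\lambda_{r-1}$. For $j\in B$, the inequality $F(v+\beta\1_B+\gamma e_j)>0$ says that $-\frac{\partial_jF}{F}(v+\beta\1_B)<1/\gamma$. The function $\lambda/(1-\beta\lambda)$ is convex and non-negative on $[0,1/\beta)$. Taking the logarithmic derivative of \eqref{Eq:Factor} at $s=\beta$, we obtain
\begin{align*}
\frac{(r-1)\mu}{1-\beta\mu}\le\sum_{l=1}^r\frac{\lambda_l}{1-\beta\lambda_l}=-\sum_{j\in B}\frac{\partial_jF}{F}(v+\beta\1_B)<\frac r\gamma .
\end{align*}
Thus $\mu<1/(\beta+\frac{r-1}r\gamma)$, and $\tau<r/t$ by \eqref{Eq:Trace} and \eqref{Eq:t}.
\end{proof}

\begin{Rem}
For Hermitian $r\times r$ matrices, \eqref{Eq:Trace} is a familiar consequence of interlacing. After a rank-one perturbation, the trace is at most the largest new eigenvalue plus the $r-1$ largest old ones.
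\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Th:Select}]
We use induction on $m$. For $m=0$ the conclusion is the hypothesis. For $m\ge1$, put $B=B_m$ and $W=B_1\cup\dots\cup B_{m-1}$. Merge the variables in $B$ into one new variable $y$ by setting
\begin{align*}
G(y,w)=\frac1r\sum_{j\in B}F(w+ye_j),
\end{align*}
where $w$ is indexed by $U\cup W$ and is extended by zero on $B$.

\textit{The multi-affine polynomial $G$ is real stable.} Since $\0\le u$, we have $\0\in\be_F$. In particular, setting the variables in $B$ to zero leaves a non-zero, and hence real stable, polynomial. So if $y\in\Hp$ and $w\in\Hp^{U\cup W}$, then $F(w)\ne0$ and
\begin{align*}
\frac{G(y,w)}{yF(w)}=\frac1y+\frac1r\sum_{j\in B}\frac{\partial_jF}{F}(w).
\end{align*}
The right side has negative imaginary part by Lemma~\ref{Lem:Pick}, so $G(y,w)\ne0$.

\textit{The hypothesis holds for $G$, with the index of $y$ added to $U$.} Put $v=t\1_U+\beta\1_W$, and let $v'$ be either $v$ or $v+\gamma e_k$ with $k\in W$. We need $(t,v')\in\be_G$. Since $v'\in\be_F$, the definition of $G$ shows that $(0,v')\in\be_G$. Since $v+\beta\1_B=u$, Lemma~\ref{Lem:Average} applies and gives $G(t,v')>0$. Part 1 of Lemma~\ref{Lem:Step} now gives $(t,v')\in\be_G$.

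\textit{Choosing an element of $B$.} By induction there is a set $T'$, consisting of one element from each of $B_1,\dots,B_{m-1}$, such that $(t,w)\in\be_G$ for $w=t\1_{U\cup T'}$. For all $A\subseteq U\cup T'$ we have $F(t\1_A)=G(0,t\1_A)>0$, so $w\in\be_F$ by part 2 of Lemma~\ref{Lem:Step}. Since $G(t,w)>0$, some $j\in B$ has $F(w+te_j)>0$. Then $w+te_j\in\be_F$ by part 1, and we take $T=T'\cup\{j\}$.
\end{proof}

\subsection{The Starting Point: Proof of Proposition~\ref{Prop:Start}}\label{Sub:Start}

Let $k\in S\subseteq[n]$, and let $\lambda_1,\dots,\lambda_{|S|}$ be the roots of $g_S$. Lemma~\ref{Lem:Pick}, applied to $\partial^{S^c}g$, and Lemma~\ref{Lem:Fractions} give
\begin{align}\label{Eq:Resolvent}
\frac{g_{S\setminus\{k\}}(x)}{g_S(x)}=\sum_l\frac{c_l}{x-\lambda_l},\qquad c_l\ge0 ,
\end{align}
and $\sum_lc_l=1$ because both polynomials are monic. If all $\lambda_l$ lie in $[0,1]$, the right side does not vanish at any real $x\notin[0,1]$. By downward induction from $S=[n]$, the roots of every $g_S$ lie in $[0,1]$. So \eqref{Eq:Restrict} gives
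\begin{align*}
f(s\1_S)=\prod_l(1-\lambda_ls)>0\qquad\text{for all } s<1 \text{ and } S\subseteq[n].
\end{align*}
For $s<0$ this says that $f$ is positive at the vertices of the cube $[s,0]^n$. Being multi-affine, it is positive on the whole cube. Hence $\0\in\be_f$, and part 2 of Lemma~\ref{Lem:Step} gives $\beta\1\in\be_f$.

Now take $S=[n]$ and $x=1/s$ in \eqref{Eq:Resolvent}. By \eqref{Eq:Restrict} we get $f(s\1-se_k)/f(s\1)=\sum_lc_l/(1-\lambda_ls)$. Subtracting $1$ and dividing by $s$,
\begin{align*}
-\frac{\partial_kf}{f}(s\1)=\sum_l\frac{c_l\lambda_l}{1-\lambda_ls}.
\end{align*}
Letting $s\to0$ shows that $\sum_lc_l\lambda_l=-a_{\{k\}}\le\alpha$. So at $s=\beta$ the right side is at most $\alpha/(1-\beta)<1/\gamma$. This means that $f(\beta\1+\gamma e_k)>0$, and part 1 of Lemma~\ref{Lem:Step} completes the proof. \qed

\section{Paving Property for Strongly Rayleigh Processes}\label{Sec:SR}

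This section is independent of the previous two. Let $X_j$ be the indicator of the event $\{j\in\X\}$ and let $X_A=(X_j)_{j\in A}$, so that $H(X_A)=H(\X\cap A)$. We prove the following quantitative form of Theorem~\ref{Th:SR}.

\begin{Th}\label{Th:SRQuant}
Let $\X$ be strongly Rayleigh on a finite set $S$, let $r\ge1$, and let $S_1,\dots,S_r$ be a partition of $S$ that maximizes $\sum_iH(X_{S_i})$. Then every set $A$ contained in one of the parts satisfies
\begin{align*}
0\le\sum_{j\in A}h(p_j)-H(X_A)\le|A|\log\Big(1+\frac1r\Big).
\end{align*}
\end{Th}

Theorem~\ref{Th:SR} follows by taking $A=S_i$ and $r>1/(2^\delta-1)$. Since the bound passes to subsets, we can also split parts so that none is empty when $|S|\ge r$.

We use one standard property of strongly Rayleigh processes, conditional negative association.

\begin{Th}[Theorem 4.9 of \cite{BBL}]\label{Th:NA}
Let $\X$ be strongly Rayleigh. If $A$ and $B$ are disjoint and $\varphi,\psi$ are both non-decreasing or both non-increasing, then $\mathrm{cov}\big(\varphi(X_A),\psi(X_B)\big)\le0$. The same holds after conditioning on the values of any set of coordinates, provided these values have positive probability.
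\end{Th}

The next lemma says that one coordinate cannot depend strongly on each of many disjoint sets. Its proof is that of Bessel's inequality, with negative correlation in place of orthogonality. A related bound for pairwise covariances appears in \cite{GLP}.

\begin{lemma}\label{Lem:Bessel}
Let $\X$ be strongly Rayleigh, let $j\in S$, and let $A_1,\dots,A_r$ be disjoint subsets of $S\setminus\{j\}$. Then
\begin{align*}
\max_{i\in[r]}H(X_j\mid X_{A_i})\ge h(p_j)-\log\Big(1+\frac1r\Big).
\end{align*}
\end{lemma}

\begin{proof}
Flip each coordinate independently with probability $\varepsilon\in(0,1/2)$. The new generating polynomial is obtained from $f_\X$ by substituting $\frac{\varepsilon+(1-\varepsilon)z_k}{1-\varepsilon+\varepsilon z_k}$ for each $z_k$ and multiplying by $\prod_k(1-\varepsilon+\varepsilon z_k)$. This M\"obius map preserves $\Hp$, so the new process is strongly Rayleigh. Both sides of the claimed inequality are continuous in the law of $\X$. We may therefore assume that every subset of $S$ has positive probability.

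Put $p=p_j$ and $Y_i=\E[X_j\mid X_{A_i}]-p$. For $k\in A_i$, Theorem~\ref{Th:NA} shows that $X_j$ and $X_k$ have non-positive covariance given $X_{A_i\setminus\{k\}}$. So $Y_i$ is a non-increasing function of $X_{A_i}$, with mean zero. A second application of Theorem~\ref{Th:NA} gives $\E[Y_iY_{i'}]\le0$ for $i\ne i'$. Since $\E[(X_j-p)Y_i]=\E Y_i^2$,
\begin{align*}
0\le\E\Big(X_j-p-\sum_{i=1}^rY_i\Big)^2\le p(1-p)-\sum_{i=1}^r\E Y_i^2 .
\end{align*}
Choose $i$ with $\E Y_i^2\le p(1-p)/r$. Let $R$ equal $(p+Y_i)/p$ when $X_j=1$, and $(1-p-Y_i)/(1-p)$ when $X_j=0$. Then $h(p)-H(X_j\mid X_{A_i})=\E\log R\le\log\E R$ by Jensen's inequality, and
\[
\E R=\E\bigg[\frac{(p+Y_i)^2}{p}+\frac{(1-p-Y_i)^2}{1-p}\bigg]=1+\frac{\E Y_i^2}{p(1-p)}\le1+\frac1r . \qedhere
\]
\end{proof}

We finish with the exchange argument familiar from graph partitioning \cite{Lov}.

\begin{proof}[Proof of Theorem~\ref{Th:SRQuant}]
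Let $j\in S_i$, and put $A_l=S_l\setminus\{j\}$ for $l\in[r]$. If $j$ is placed in the $l$-th part, the total entropy of the partition is
\begin{align*}
H(X_{A_1})+\dots+H(X_{A_r})+H(X_j\mid X_{A_l}).
\end{align*}
By the choice of the partition, this is largest for $l=i$. So Lemma~\ref{Lem:Bessel} gives
\[
H(X_j\mid X_{S_i\setminus\{j\}})\ge h(p_j)-\log(1+1/r).
\]
Now let $A\subseteq S_i$. By the chain rule, and because conditioning does not increase entropy,
\begin{align*}
\sum_{j\in A}h(p_j)\ge H(X_A)\ge\sum_{j\in A}H(X_j\mid X_{S_i\setminus\{j\}}).
\end{align*}
The last two displays prove the theorem.
\end{proof}

\end{document}
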